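\documentclass[10pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\diff}{\,\mathrm d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scW}{\mathcal{W}}
\newcommand{\hs}{\hat\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Liquidation under Stochastic~Liquidity: a Short Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Becherer, Bilarev and Frentrup on optimal liquidation under multiplicative price impact of Ornstein-Uhlenbeck type. Their verification in the sell region passes through inverse local times and a calculus of variations problem. We replace it by the convexity of one function of one variable, which yields the free boundary and both inequalities of the HJB equation. The proof covers the theorem in its full generality, including existence of the reflected diffusion and uniqueness of the optimal strategy. It also shows that one hypothesis is superfluous, gives the sharp form of another, and provides an exponential moment for the time to liquidation.

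\medskip
\noindent\textbf{MSC2020 subject classification}: 35R35, 49L20, 60H30, 93E20, 91G80
\end{abstract}

\section{Introduction}

A large seller depresses the price that she receives. If this effect fades over time and is subject to random noise, she has to weigh the cost of waiting against the chance of a better market. Becherer, Bilarev and Frentrup \cite{BBF18a} posed this as a two-dimensional singular control problem with finite fuel and solved it explicitly. By their main result \cite[Thm.~3.1]{BBF18a}, the optimal strategy consists of a possible block sale at time zero, followed by oblique reflection at a curve that solves an ordinary differential equation.

A candidate for the curve comes from smooth pasting \cite[Rmk.~6.4]{BBF18a}. The difficulty is to show that waiting does not pay in the sell region. For this, \cite{BBF18a} compute Laplace transforms of inverse local times, turn the choice of a boundary into an isoperimetric problem, prove local optimality from the second variation, and then argue by contradiction with a perturbed boundary. For exponential impact functions they outline another route, resting on a conjecture about Hermite functions \cite[Rmk.~6.8]{BBF18a} that Koch \cite{Koc20} later proved. Ferrari and Koch \cite{FK21} met the same obstacle in a related extraction problem and used the variational method for part of their parameter range. We know of no other proof for general impact functions.

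Our starting point is that two hypotheses of \cite{BBF18a} say precisely that $\Phi/f$ and $\Phi'/f$ have logarithms with positive second derivative. Here $f$ is the impact function and $\Phi$ an increasing eigenfunction of an Ornstein-Uhlenbeck generator. In the wait region, the marginal value of a share divided by $f$ is a non-negative combination of these two functions, so it is convex. Smooth pasting makes it equal to $1$, with slope $0$, at the boundary. That it exceeds $1$ elsewhere is the inequality in the wait region. That its second derivative at the boundary is positive makes the boundary equation well posed and, in a few lines, gives the inequality in the sell region.

The other ingredients are known. From \cite{BBF18a} we take the smooth pasting coefficients $M_1,M_2$, the martingale verification, and the idea of differentiating the drift of the value function in the direction of trading. The link between the derivative of the value function in that direction and optimal stopping is classical \cite{Kar85,KS86}, see also \cite{FK21}. We define the value function by integrating this derivative, as is done for another execution problem in \cite{DF23}, and so avoid matching derivatives across three regions. Studying the ratio of a payoff and an eigenfunction is a standard device in optimal stopping \cite{BL97}. The reflected process is built from Skorokhod's formula \cite{Sko61} and Picard iteration, a route mentioned in \cite{BBF18b}. No result of these papers is assumed below. Besides textbook facts on ODEs and It\^o calculus, we use only the differential equation and the integral representation of Hermite functions.

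Section~\ref{sec:model} recalls the control problem and Section~\ref{sec:theorem} states the theorem. The free boundary is constructed in Section~\ref{sec:boundary} and the reflected strategy in Section~\ref{sec:reflection}. Section~\ref{sec:verification} proves optimality.

\section{The model and the control problem}
\label{sec:model}

Let $W$ and $B$ be Brownian motions with $[W,B]_t=\rho t$, $\rho\in[-1,1]$, on a filtered probability space satisfying the usual conditions. Fix $\sigma,\hs,\beta>0$, $\mu\in\RR$ and $\gamma\ge0$. A trader starts with $\theta\ge0$ shares. An \emph{admissible strategy} is a predictable, non-decreasing c\`adl\`ag process $A$ with $0=A_{0-}\le A_t\le\theta$, and $\Theta_t:=\theta-A_t$ is her position. The market price is $f(Y_t)\bar S_t$, where $f$ is the impact function and
\begin{align}
\diff\bar S_t&=\mu\bar S_t\diff t+\sigma\bar S_t\diff W_t, & \bar S_0&\in(0,\infty),\notag\\
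\diff Y_t&=-\beta Y_t\diff t+\hs\diff B_t-\diff A_t, & Y_{0-}&=y\in\RR.\label{eq:Y}
\end{align}
With $P_t:=e^{-\gamma t}\bar S_t$ and $A^c$ the continuous part of $A$, the discounted proceeds are
\[
L_t(A):=\int_0^tP_uf(Y_u)\diff A^c_u+\sum_{0\le u\le t}P_u\int_0^{\Delta A_u}f(Y_{u-}-x)\diff x .
\]
The problem is to
\begin{equation}\label{eq:problem}
\text{maximize }\ \EE[L_\infty(A)]\ \text{ over all admissible }A.
\end{equation}

Put $\delta:=\gamma-\mu$ and $\lambda:=f'/f$. With $H_\nu$ denoting the Hermite function, let
\[
\scL:=\frac{\hs^2}{2}\,\partial_y^2+(\sigma\rho\hs-\beta y)\,\partial_y-\delta,
\qquad
\Phi(y):=H_{-\delta/\beta}\Bigl(\frac{\sigma\rho\hs-\beta y}{\sqrt\beta\,\hs}\Bigr).
\]
The hypotheses of \cite[Assumption~2.2]{BBF18a} are collected, with the same labels, in

\begin{assumption}\label{ass}~
\begin{enumerate}[label=\textbf{C\arabic*.},leftmargin=*,itemsep=0pt]
\item $\delta>0$.
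\item $f\in C^3(\RR)$, $f,f'>0$ and $\lambda'<(\Phi'/\Phi)'$.
\item $\lambda'<(\Phi''/\Phi')'$.
\item $\lambda$ is bounded.
\item $\scL f/f-\beta$ is strictly decreasing.
\item There are $y_0,y_\infty\in\RR$ with $\lambda(y_0)=(\Phi'/\Phi)(y_0)$ and $\lambda(y_\infty)=(\Phi''/\Phi')(y_\infty)$.
\end{enumerate}
\end{assumption}

For $\nu<0$ one has, by \cite[Sect.~10.2 and eq.~(10.5.2)]{Leb72},
\[
H_\nu''-2xH_\nu'+2\nu H_\nu=0,\qquad
H_\nu(x)=\frac1{\Gamma(-\nu)}\int_0^\infty e^{-t^2-2xt}\,t^{-\nu-1}\diff t .
\]
The differential equation and its derivative give
\begin{equation}\label{eq:eigen}
\scL\Phi=0,\qquad \scL\Phi'=\beta\Phi' .
\end{equation}
The integral shows that $\Phi(y)=\int_0^\infty e^{ty}w(t)\diff t$ with some $w>0$. Hence $\Phi$ and all its derivatives are positive, and by the Cauchy-Schwarz inequality so is
\[
D:=\Phi\Phi''-(\Phi')^2 .
\]

\section{The optimal strategy and the plan of proof}
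\label{sec:theorem}

The HJB variational inequality for problem~\eqref{eq:problem} reads
\begin{equation}\label{eq:HJB}
\max\{f-V_y-V_\theta,\ \scL V\}=0,\qquad V(\cdot,0)=0 .
\end{equation}
One expects the trader to wait while $y$ is below a boundary $b(\theta)$, and that $V=C(\theta)\Phi(y)$ there. The marginal value $U=V_y+V_\theta$ is then a linear combination of $\Phi'$ and $\Phi$, which should touch $f$ at $b(\theta)$. We therefore begin with the combinations of $\Phi'$ and $\Phi$ that are tangent to $f$. From them we obtain $b$, the reflected strategy, and a classical solution of \eqref{eq:HJB}. One application of It\^o's formula then proves

\begin{theorem}[{cf.\ \cite[Thm.~3.1]{BBF18a}}]\label{thm:main}
Under Assumption~\ref{ass} the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is exactly one solution $b:[0,\infty)\to\RR$ of $b(0)=y_0$ and
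\begin{equation}\label{eq:ode}
b'=\biggl(\frac{((\Phi')^2-\Phi\Phi'')(f'\Phi'-f\Phi'')/\Phi}
{(\Phi\Phi''-(\Phi')^2)f''+(\Phi'\Phi''-\Phi\Phi''')f'+(\Phi'\Phi'''-(\Phi'')^2)f}\biggr)(b).
\end{equation}
It is a strictly decreasing bijection from $[0,\infty)$ onto $(y_\infty,y_0]$.

\item Let $\Delta:=\theta$ if $y\ge y_0+\theta$. Otherwise let $\Delta:=\max\{\tilde\Delta,0\}$, where $\tilde\Delta\le\theta$ solves $y-\tilde\Delta=b(\theta-\tilde\Delta)$. If $\Delta=\theta$, put $\tau:=0$ and $K:=0$. If $\Delta<\theta$, there is a unique continuous adapted pair $(Y,K)$, starting in $(y-\Delta,0)$ and with $K$ non-decreasing, that solves
\begin{equation}\label{eq:rsde}
\begin{gathered}
\diff Y_t=-\beta Y_t\diff t+\hs\diff B_t-\diff K_t,\\
Y_t\le b(\theta-\Delta-K_t),\qquad
\diff K_t=\mathbf 1_{\{Y_t=b(\theta-\Delta-K_t)\}}\diff K_t
\end{gathered}
\end{equation}
up to the time $\tau:=\inf\{t\ge0:K_t=\theta-\Delta\}$. In both cases, $A^*_t:=\Delta+K_{t\wedge\tau}$ is the unique solution of problem~\eqref{eq:problem}.

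\item $\EE[e^{\varepsilon\tau}]<\infty$ for some $\varepsilon>0$. In particular, all moments of $\tau$ are finite.
\end{enumerate}
\end{theorem}

\section{Constructing the free boundary by convexity}
\label{sec:boundary}

Define
\[
M_1:=\frac{f'\Phi-f\Phi'}{D},\qquad M_2:=\frac{f\Phi''-f'\Phi'}{D}.
\]
These functions solve the linear system
\begin{equation}\label{eq:tangent}
M_1\Phi'+M_2\Phi=f,\qquad M_1\Phi''+M_2\Phi'=f'.
\end{equation}
In other words, for each $x\in\RR$ the function
\[
u_x(y):=M_1(x)\Phi'(y)+M_2(x)\Phi(y)
\]
has the same value and slope as $f$ at $y=x$. Denote the gap in the second derivatives by
\[
N(x):=u_x''(x)-f''(x)=(M_1\Phi'''+M_2\Phi''-f'')(x).
\]
By C2, C3 and C6, the function $M_1=(\lambda-\Phi'/\Phi)f\Phi/D$ has at $x$ the sign of $y_0-x$, and $M_2=(\Phi''/\Phi'-\lambda)f\Phi'/D$ has the sign of $x-y_\infty$. Since \eqref{eq:tangent} gives $M_2(y_0)=f(y_0)/\Phi(y_0)>0$, we have $y_\infty<y_0$. So on
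\[
I:=[y_\infty,y_0]
\]
the functions $M_1,M_2$ are non-negative and have no common zero. The key to the whole proof is

\begin{lemma}\label{lem:key}
For every $x\in I$,
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $u_x(y)>f(y)$ for all $y\ne x$, and $N(x)>0$;
\item $\scL f(x)<\beta M_1(x)\Phi'(x)$;
\item $M_1'(x)=-(\Phi N/D)(x)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By C2 and C3, $\log(\Phi/f)$ and $\log(\Phi'/f)$ have positive second derivatives. Then so do $\Phi/f$ and $\Phi'/f$, and hence so does
\[
\frac{u_x}{f}=M_1(x)\,\frac{\Phi'}{f}+M_2(x)\,\frac{\Phi}{f}.
\]
This function has value $1$ and slope $0$ at $x$. Therefore it exceeds $1$ everywhere else, and $N(x)=f(x)\,(u_x/f)''(x)>0$.

(b) By \eqref{eq:eigen} and tangency, $\beta M_1(x)\Phi'(x)-\scL f(x)=\scL(u_x-f)(x)=\frac{\hs^2}{2}N(x)>0$.

(c) Differentiating \eqref{eq:tangent} gives $M_1'\Phi'+M_2'\Phi=0$ and $M_1'\Phi''+M_2'\Phi'=-N$. Eliminating $M_2'$ leaves $DM_1'=-\Phi N$.
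\end{proof}

Part (b) at $x=y_0$ says that $\scL f(y_0)<0$. As $\scL f/f$ is decreasing by C5, we get
\begin{equation}\label{eq:super}
\scL f\le0\quad\text{on }[y_0,\infty).
\end{equation}

\begin{lemma}\label{lem:boundary}
Part \textup{(i)} of Theorem~\ref{thm:main} holds. The function $C:=M_1\circ b$ satisfies $C(0)=0$ and $C'=M_2\circ b$.
\end{lemma}

\begin{proof}
The numerator in \eqref{eq:ode} is $D^2M_2/\Phi$, and the denominator is
\[
Df''-(f'\Phi-f\Phi')\Phi'''-(f\Phi''-f'\Phi')\Phi''=-DN .
\]
So the equation is $b'=F(b)$ with $F:=-DM_2/(\Phi N)$, a $C^1$ function on the open set $\{N\ne0\}\supset I$. It is negative on $(y_\infty,y_0]$ and vanishes at $y_\infty$. By the Picard-Lindel\"of theorem, the maximal solution from $y_0$ is unique and never meets the constant solution $y_\infty$. Hence it is global and decreases strictly to a zero of $F$ in $I$, which must be $y_\infty$. Finally, $M_1(y_0)=0$, and $M_1'F=M_2$ on $I$ by Lemma~\ref{lem:key}(c).
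\end{proof}

\section{Solving the reflection problem}
\label{sec:reflection}

A sale moves the state $(y,\theta)$ along a diagonal $\{y-\theta=z\}$, so we describe the boundary in terms of $z$. The map $s\mapsto b(s)-s$ takes $[0,\infty)$ onto $(-\infty,y_0]$ and has derivative below $-1$. Let $g$ be its inverse, extended by $0$ on $[y_0,\infty)$. Then $g:\RR\to[0,\infty)$ is non-increasing and $1$-Lipschitz. The \emph{wait region} and the \emph{sell region} in $\RR\times[0,\infty)$ are
\begin{equation}\label{eq:regions}
\begin{aligned}
\scW&:=\{y<b(\theta)\}=\{\theta<g(y-\theta)\},\\
\scS&:=\{y>b(\theta),\ \theta>0\}=\{\theta>g(y-\theta)\}.
\end{aligned}
\end{equation}
For every admissible strategy the process $Z:=Y-\Theta$ is continuous, because \eqref{eq:Y} is equivalent to
\begin{equation}\label{eq:Z}
Z_t=y-\theta-\beta\int_0^t(Z_u+\Theta_u)\diff u+\hs B_t .
\end{equation}

\begin{definition}
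An admissible strategy $A$ is \emph{reflecting} if almost surely
\begin{equation}\label{eq:reflecting}
\Theta_t\le g(Z_t)\ \text{ for all }t\ge0,\quad\text{with equality for $\mathrm dA$-almost all }t\ge0 .
\end{equation}
Here the measure $\mathrm dA$ includes the mass $A_0$ at time $0$.
\end{definition}

\begin{lemma}\label{lem:reflection}
If $\Delta<\theta$, then \eqref{eq:rsde} has a unique solution. In all cases, $A^*$ is the one and only reflecting strategy.
\end{lemma}

\begin{proof}
We first show that \eqref{eq:reflecting} is equivalent to Skorokhod's formula
\begin{equation}\label{eq:skorokhod}
\Theta_t=m_t:=\theta\wedge\min_{0\le u\le t}g(Z_u)\quad\text{for all }t\ge0 .
\end{equation}
If $\Theta=m$, then $\Theta\le g(Z)$, and every $t$ with $\Theta_t<g(Z_t)$ has a neighbourhood without $\mathrm dA$-mass. Conversely, \eqref{eq:reflecting} and monotonicity give $\Theta\le m$. Suppose that $\Theta_t<m_t$. The interval $\{u\in[0,t]:\Theta_u<m_t\}$ then has $\mathrm dA$-mass at least $m_t-\Theta_t>0$, and $\Theta_u<g(Z_u)$ on it. This contradicts \eqref{eq:reflecting}.

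Now insert \eqref{eq:skorokhod} into \eqref{eq:Z}. The integrand at time $u$ becomes a $2$-Lipschitz functional of $Z|_{[0,u]}$ in the supremum norm. Picard iteration gives, path by path, a unique continuous solution $Z$, and it is adapted. So there is exactly one reflecting strategy, namely the continuous adapted process $A=\theta-m$.

It remains to identify it with $A^*$. If $y\ge y_0+\theta$ then $g(y-\theta)=0$, and otherwise $g(y-\theta)=\theta-\tilde\Delta$. Hence $A_0=(\theta-g(y-\theta))^+=\Delta$, which settles the case $\Delta=\theta$. Let $\Delta<\theta$, and consider any admissible strategy $\Delta+K$ with $K$ continuous and $K_0=0$. It has $\Theta_0=g(Z_0)$ if $\Delta>0$. Before its liquidation time $\tau$ we have $\Theta>0$, so by \eqref{eq:regions} condition \eqref{eq:reflecting} is the second line of \eqref{eq:rsde}. That line extends to $\tau$ by continuity, while \eqref{eq:reflecting} holds trivially from $\tau$ on. Thus $\Delta+K$ is reflecting if and only if $(Y,K)$ solves \eqref{eq:rsde}.
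\end{proof}

\begin{lemma}\label{lem:moments}
Part \textup{(iii)} of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
We may assume $\Delta<\theta$. Let $X$ solve \eqref{eq:Y} with $A=0$, and let $\scG=\frac{\hs^2}{2}\partial_x^2-\beta x\,\partial_x$ be its generator. Then $X_t-Y_t=\int_{[0,t]}e^{-\beta(t-u)}\diff A^*_u\le\theta$. Up to time $\tau$ we have $Y\le y_0$, and so $X\le c:=|y_0|+\theta$.

For $\kappa>0$, the function $\varphi(x):=1+c+e^{\kappa c}-x-e^{\kappa x}$ is at least $1$ on $(-\infty,c]$, and
\[
\scG\varphi(x)=\beta x-\kappa\bigl(\tfrac12\hs^2\kappa-\beta x\bigr)e^{\kappa x}.
\]
This is negative for $x\le0$, and also on $[0,c]$ once $\kappa$ is large. Since $\scG\varphi/\varphi\to-\beta$ as $x\to-\infty$, there is $\varepsilon>0$ with $\scG\varphi\le-\varepsilon\varphi$ on $(-\infty,c]$. So $e^{\varepsilon(t\wedge\tau)}\varphi(X_{t\wedge\tau})$ is a positive local supermartingale, and $\EE[e^{\varepsilon(t\wedge\tau)}]\le\varphi(y)$. Let $t\to\infty$.
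\end{proof}

\section{The value function and verification}
\label{sec:verification}

Define the marginal value and its integral along diagonals by
\[
U(y,\theta):=\begin{cases}u_{b(\theta)}(y)&\text{on }\scW,\\ f(y)&\text{elsewhere},\end{cases}
\qquad\quad
V(y,\theta):=\int_0^\theta U(y-\theta+s,s)\diff s .
\]
By Lemma~\ref{lem:key}(a),
\begin{equation}\label{eq:wait}
U>f\ \text{ on }\scW,\qquad U=f\ \text{ outside }\scW .
\end{equation}

\subsection{The variational inequality}

\begin{lemma}\label{lem:V}
The function $V$ is in $C^{2,1}(\RR\times[0,\infty))$ and satisfies $V_y+V_\theta=U$. Both $V$ and $V_y$ are positive for $\theta>0$. For $j=0,1,2$,
\begin{align}
(\partial_y^jV)(z+\theta,\theta)&=\int_0^\theta(\partial_y^jU)(z+s,s)\diff s &&\text{for }z\in\RR,\ \theta\ge0,\label{eq:diagonal}\\
\partial_y^jV(y,\theta)&=C(\theta)\Phi^{(j)}(y)&&\text{for }(y,\theta)\notin\scS.\label{eq:Vwait}
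\end{align}
\end{lemma}

\begin{proof}
The functions $U$ and $U_y$ are positive, and continuous by \eqref{eq:tangent}. The derivative $U_{yy}$ exists and is continuous off the curve $y=b(\theta)$, and it is bounded on bounded sets. Each diagonal meets this curve at most once. By dominated convergence we may therefore differentiate $\int_0^\theta U(z+s,s)\diff s$ twice in $z$ under the integral, and the results are continuous in $(z,\theta)$. This gives \eqref{eq:diagonal} and the positivity. The derivative in $\theta$ is the continuous function $U(z+\theta,\theta)$, so $V\in C^{2,1}$ and $V_y+V_\theta=U$.

For $0\le s<g(z)$, Lemma~\ref{lem:boundary} gives
\[
(\partial_y^jU)(z+s,s)=C(s)\Phi^{(j+1)}(z+s)+C'(s)\Phi^{(j)}(z+s)=\frac{\mathrm d}{\mathrm ds}\bigl[C(s)\Phi^{(j)}(z+s)\bigr].
\]
Integrating from $0$ to $\theta\le g(z)$ and using $C(0)=0$ yields \eqref{eq:Vwait}.
\end{proof}

The inequality for which \cite{BBF18a} use the calculus of variations now follows directly.

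\begin{lemma}\label{lem:sell}
We have $\scL V=0$ outside $\scS$ and $\scL V<0$ on $\scS$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Vwait} and $\scL\Phi=0$. For the second, fix $z$ and put $h(s):=(\scL V)(z+s,s)$. This function is continuous and vanishes at $s_0:=g(z)$, so it suffices to show $h'(s)<0$ for $s>s_0$. Write $y:=z+s$. Since $U=f$ near $(y,s)$, differentiating \eqref{eq:diagonal} gives
\begin{equation}\label{eq:hprime}
h'(s)=\scL f(y)-\beta V_y(y,s),
\end{equation}
where the last term comes from the coefficient $\sigma\rho\hs-\beta y$ of $\scL$.

If $y\ge y_0$, this is negative by \eqref{eq:super} and $V_y>0$. If $y<y_0$, then $z<y_0$, so $x:=z+s_0$ equals $b(s_0)$ and $[x,y]\subset I$. On $I$ we have $(M_1\Phi')'\le M_1\Phi''\le f'$, by Lemma~\ref{lem:key}(c), \eqref{eq:tangent} and $M_2\ge0$. Hence \eqref{eq:diagonal} and \eqref{eq:Vwait} give
\[
V_y(y,s)=M_1(x)\Phi'(x)+\int_x^yf'(r)\diff r\ \ge\ M_1(y)\Phi'(y),
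\]
and $h'(s)<0$ by Lemma~\ref{lem:key}(b).
\end{proof}

\subsection{Martingale optimality and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:boundary}, \ref{lem:reflection} and~\ref{lem:moments}, it remains to show that an admissible strategy $A$ is optimal if and only if it is reflecting. Apply It\^o's formula to $P_tV(Y_t,\Theta_t)$. Regularity $C^{2,1}$ suffices because $\Theta$ has finite variation. With $V_y+V_\theta=U$ we obtain
\begin{equation}\label{eq:ito}
L_t(A)+R_t+P_tV(Y_t,\Theta_t)=\bar S_0V(y,\theta)+Q_t,
\end{equation}
where
\begin{align*}
Q_t&:=\int_0^t\hs P_uV_y(Y_u,\Theta_u)\diff B_u+\int_0^t\sigma P_uV(Y_u,\Theta_u)\diff W_u,\\
R_t&:=-\int_0^tP_u\,\scL V(Y_u,\Theta_u)\diff u+\int_0^tP_u\,(U-f)(Y_u,\Theta_u)\diff A^c_u\\
&\qquad+\sum_{0\le u\le t}P_u\int_0^{\Delta A_u}(U-f)(Y_u+x,\Theta_u+x)\diff x .
\end{align*}

By Lemma~\ref{lem:sell} and \eqref{eq:wait}, all three terms of $R$ are non-negative and non-decreasing. The first vanishes identically if and only if $\Theta_u\le g(Z_u)$ for almost all $u$, which by right continuity means for all $u$. The other two vanish identically if and only if $\Theta_u\ge g(Z_u)$ for $\mathrm dA^c$-almost all $u$ and at all jump times. So $R_\infty=0$ almost surely if and only if $A$ is reflecting.

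The right-hand side of \eqref{eq:ito} is a local martingale and the left-hand side is non-negative, so it is a supermartingale. Monotone convergence gives
\begin{equation}\label{eq:bound}
\EE[L_\infty(A)]+\EE[R_\infty]\le\bar S_0V(y,\theta).
\end{equation}

For $A=A^*$ we have $R=0$, and the state stays outside $\scS$. There either $\Theta=0$ or $Y\le y_0$, so $V$ and $V_y$ are bounded along the path by \eqref{eq:Vwait}. Since $\EE\int_0^tP_u^2\diff u<\infty$, the process $Q$ is a martingale. Since $\EE[P_t]=\bar S_0e^{-\delta t}$, we have $\EE[P_tV(Y_t,\Theta_t)]\to0$. Thus \eqref{eq:ito} yields
\[
\EE[L_\infty(A^*)]=\bar S_0V(y,\theta).
\]
By \eqref{eq:bound}, $A^*$ is optimal, and every optimal strategy has $R_\infty=0$ and so is reflecting.
\end{proof}

The following remarks are not needed for the theorem.

\begin{remark}
Condition C4 was never used, and C5 entered only through \eqref{eq:super}. In fact, under C1--C3 and C6, the conclusion of Theorem~\ref{thm:main} holds for all initial states if and only if \eqref{eq:super} does. To see necessity, let $\scL f(z)>0$ for some $z\ge y_0$. Then $z>y_0$ by Lemma~\ref{lem:key}(b). As $V_y(z,0)=0$, equation \eqref{eq:hprime} shows that $\scL V(z+\theta,\theta)>0$ for some small $\theta>0$. For $y$ in a small interval around $z+\theta$ we then have $\scL V(y,\theta)>0$, and $V(y,\theta)=\int_{y-\theta}^yf$ is the revenue, per unit of $P$, from selling everything. Starting from $(z+\theta,\theta)$, the strategy $A^*$ sells everything at once. By It\^o's formula it is strictly better to do so when $Y$ leaves the interval or at time $1$, whichever comes first.
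\end{remark}

\begin{remark}
The Laplace transform of $\tau$, studied in \cite{BBF18a,BBF18b}, can be recovered as follows. Let $\Delta<\theta$ and $\alpha>0$, and let $\Psi$ be $\Phi$ with $(\delta,\rho)$ replaced by $(\alpha,0)$. By It\^o's formula and \eqref{eq:rsde}, the process $e^{-\alpha t}\Psi(Y_t)\exp\bigl(\int_{\Theta_t}^{\Theta_0}(\Psi'/\Psi)(b(s))\diff s\bigr)$, stopped at $\tau$, is a bounded martingale. Since $Y_\tau=y_0$,
\[
\EE[e^{-\alpha\tau}]=\frac{\Psi(Y_0)}{\Psi(y_0)}\exp\Bigl(-\int_0^{\Theta_0}\frac{\Psi'}{\Psi}(b(s))\diff s\Bigr).
\]
\end{remark}

\begin{remark}
The inequality $M_1'<0$ is stated on all of $\RR$ in \cite[Lemma~5.2]{BBF18a}, with a proof that treats the vertex of a concave parabola as a minimum. It cannot hold on all of $\RR$. Otherwise $M_1=(f/\Phi)'/(\Phi'/\Phi)'$ would be at most $-\eta<0$ on $[y_0+1,\infty)$, and $f/\Phi+\eta\,\Phi'/\Phi$ would be non-increasing there, although $\Phi'/\Phi\to\infty$. The proof above needs the inequality only on $I$, where Lemma~\ref{lem:key}(c) provides it, so the theorem is unaffected.
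\end{remark}

\end{document}
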